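# The exact region between Chatterjee's symmetrised rank correlation and Kendall's tau

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chatterjee's rank correlation $\xi(X,Y)$ measures the functional dependence of $Y$ on $X$, and $\xi^s=\max\{\xi(X,Y),\xi(Y,X)\}$ is its undirected version. We determine the exact region of $\xi^s$ and Kendall's $\tau$. Its boundary is formed by a family of copulas whose gradient is a conformal map between two rhombi. In particular, $|\tau|\le\sqrt{\xi^s}$, and the largest difference $\tau-\xi^s$ is an explicit integral, approximately $0.198$. More generally, we show that the solution of an elliptic obstacle problem between the Fréchet–Hoeffding bounds is always a copula. This determines the closure of the joint region of $\xi(X,Y)$, $\xi(Y,X)$ and Spearman's $\rho$. For the directed coefficient we prove $1-\xi\le\kappa(1-|\tau|)$ with the best constant $\kappa=1.8294\ldots$. The same constant is optimal in the Hutchinson–Lai type inequality $\rho\le\kappa\tau$ for stochastically increasing copulas.

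## 1 Introduction and main results

Let $(X,Y)$ have continuous marginals and copula $C$. The classical measures of monotone association are
$$\tau(C)=1-4\int\partial_1C\,\partial_2C,\qquad \rho(C)=12\int C-3, \tag{1}$$
where integrals without limits are taken over the unit square; see [13]. Chatterjee's rank correlation [4], whose population version goes back to [5], is
$$\xi(C)=6\int(\partial_1C)^2-2. \tag{2}$$
It equals $0$ exactly under independence and $1$ exactly when $Y$ is a function of $X$. With $C^\top(u,v):=C(v,u)$, it has the two symmetrisations
$$\xi^s(C):=\max\{\xi(C),\xi(C^\top)\},\qquad \bar\xi(C):=\tfrac12\big(\xi(C)+\xi(C^\top)\big).$$
The first was proposed by Chatterjee [4], and the second is the square of the Siburg–Stoimenov measure [18]. Both equal $\xi$ for exchangeable copulas, which include all Archimedean and elliptical ones.

Ansari and Rockel [2] found all attainable pairs $(\xi,\rho)$. Their method uses that both coefficients depend on $\partial_1C$ only. It does not apply to $\tau$, which is an indefinite quadratic form in both partial derivatives. Rockel [15] recently proved their conjecture that $\xi\le\tau$ whenever $Y$ is stochastically increasing (SI) in $X$. We address the opposite question: how large can $\tau$ be at a given strength of functional dependence?

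Our first main result answers this completely for the symmetrised coefficients. Let $I_t(\cdot,\cdot)$ denote the regularised incomplete beta function. For $r\in(-1,1)$, put
$$\theta:=\arccos(-r),\qquad a:=\frac{\theta}{2\pi},\qquad a':=\frac12-a,\qquad \Lambda(r):=\int_0^1 I_t(a',a)^2\,\mathrm dI_t(a,a'). \tag{3}$$

**Theorem 1 (Exact $\xi^s$-$\tau$-region).** *The function $\Lambda$ is continuously differentiable. The curve*
$$x_r:=1-3\Lambda(r)+3r\Lambda'(r),\qquad y_r:=2\Lambda'(r)-1,\qquad 0\le r<1, \tag{4}$$
*together with the point $(1,1)$, is the graph of an increasing concave homeomorphism $T$ of $[0,1]$, and*
$$\{(\xi^s(C),\tau(C)):C\text{ a copula}\}=\{(x,y):0\le x\le1,\ |y|\le T(x)\}.$$
*For $0<r<1$, the copula $C_{\pm r}$ defined in (9) is the only one with $\xi^s=x_r$ and $\tau=\pm y_r$. The same set is the exact region of $(\bar\xi,\tau)$ over all copulas, and of $(\xi,\tau)$ over exchangeable copulas.*

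**Corollary 1 (Global bounds).** *Every copula satisfies*
$$\tau^2\le\bar\xi\le\xi^s\qquad\text{and}\qquad\tau-\xi^s\le3\Lambda(2/3)-2.$$
*Equality in the last bound holds only for $C_{2/3}$.*

**Corollary 2 (Mutual stochastic monotonicity).** *Over all $C$ such that $C$ and $C^\top$ are SI, the exact region of $(\xi^s,\tau)$ is $\{(x,y):0\le x\le1,\ x\le y\le T(x)\}$.*

The copulas $C_r$ are an explicit instance of a general principle, which is our second main result. Write $W$, $\Pi$, $M$ for the countermonotone, product and comonotone copulas. For a positive definite matrix $A=\begin{pmatrix}\alpha&\gamma\\ \gamma&\beta\end{pmatrix}$ and $b\in\mathbb R$, let $C_{A,b}$ be the unique minimiser of
$$J(f):=\int\big(\nabla f\cdot A\nabla f-2bf\big)\quad\text{over}\quad\mathcal K:=\{f\in\Pi+H_0^1((0,1)^2):W\le f\le M\}. \tag{5}$$
No monotonicity is imposed on $f$.

**Theorem 2 (Obstacle principle and regions with $\rho$).**

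1. *$C_{A,b}$ is a copula. It is the unique copula minimising $\alpha\xi(C)+\beta\xi(C^\top)-3\gamma\tau(C)-b\rho(C)$.*
2. *Let $m(\alpha,\beta)$ be this minimum for $\gamma=0$ and $b=1$. The closure of the set of all triples $(\xi(C),\xi(C^\top),\rho(C))$ is*
$$\{(x_1,x_2,z)\in[0,1]^2\times[-1,1]:\ |z|\le\alpha x_1+\beta x_2-m(\alpha,\beta)\text{ for all }\alpha,\beta>0\}.$$
3. *For each $x\in(0,1)$ there is $b>0$ with $\xi^s(C_{\mathrm{Id},b})=x$. The values of $\rho$ compatible with $\xi^s=x$ are exactly those with $|\rho|\le\rho(C_{\mathrm{Id},b})$.*

The $\xi$-$\rho$-region of [2] is a projection of the body in part 2.

For the directed coefficient, maximising $\tau$ is not a convex problem, and the extremal copulas we find are singular. Let $\omega=1.19967\ldots$ be the positive solution of $\omega\tanh\omega=1$, and put
$$\kappa:=\frac{3(1+\omega^2)}4=1.8294\ldots,\qquad\delta:=\frac{3(\omega^4-1)}{16\omega^2}=0.1395\ldots.$$

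**Theorem 3 (Sharp directed inequalities).**

1. *Every copula satisfies $1-\xi\le\kappa(1-|\tau|)$. For $x\in[1-\delta,1]$, the values of $\tau$ compatible with $\xi=x$ are exactly those with $|\tau|\le1-(1-x)/\kappa$.*
2. *Every SI copula satisfies $\rho\le\kappa\tau$. For $z\in[0,\delta]$, the values of $\tau$ attained by SI copulas with $\rho=z$ form exactly the interval $[z/\kappa,z]$.*

**Remark 1.**

(a) Numerical quadrature gives $3\Lambda(2/3)-2\approx0.198$. This is about half of the maximal gap $0.4$ between $\rho$ and $\xi$ found in [2]. Gaussian copulas already reach $\tau-\xi\approx0.196$. The scale $\sqrt\xi$ suggested in [2] is, for exchangeable copulas, a universal upper bound for $|\tau|$.

(b) Symmetrisation changes the region. By (14) below, $1-\xi^s\le\frac32(1-|\tau|)$, whereas the directed coefficient requires the constant $\kappa>\frac32$.

(c) Theorem 3 determines the directed $\xi$-$\tau$-region only for $\xi\ge1-\delta$. We do not determine the rest of its boundary.

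Exact regions are known for $(\tau,\rho)$ [17], for $\xi$ with Spearman's rho, Blest's coefficient and Blomqvist's beta [2, 16, 14], and for $(\xi,\tau)$ within lower semilinear copulas [6]. Hutchinson and Lai [7] conjectured several bounds between $\tau$ and $\rho$ under stochastic monotonicity in both directions, among them $\rho\le\frac32\tau$. This bound and their lower bound are false; see [10, 11]. The classical valid bounds for SI copulas are $\tau\le\rho$ [3] and $\rho\le3\tau$ [13, Section 5.2]. Theorem 3 replaces the factor $3$ by the optimal one. It also applies under monotonicity in both directions, but we do not claim optimality in that smaller class.

Section 2 collects basic facts, Section 3 discusses problem (5), and Section 4 introduces the copulas $C_r$. The three theorems and their auxiliary results are proved in Sections 5, 6 and 7.

## 2 Basic dependence concepts

Copulas are Lipschitz functions lying between $W$ and $M$, so they belong to $\mathcal K$. They form a compact set, on which uniform and $L^2$-convergence coincide. The coefficients $\tau$ and $\rho$ are continuous and increasing in the pointwise order. By (2), $\xi$ is convex and lower semicontinuous.

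The reflection $C^-(u,v):=v-C(1-u,v)$ preserves $\xi(C)$ and $\xi(C^\top)$, and it changes the signs of $\tau$ and $\rho$. A copula is SI if $C(\cdot,v)$ is concave for every $v$. Placing a rescaled copula on $[0,c]^2$ and $M$ on $[c,1]^2$ gives an ordinal sum. This operation preserves SI and multiplies both $1-\xi$ and $1-\tau$ by $c^2$. Applied to $\Pi$ with $c^2=1-x$, it gives an exchangeable SI copula $O_x$ with $\xi(O_x)=\tau(O_x)=x$.

The following lemma fills the interior of our regions.

**Lemma 1 (Interpolation).** *Let $\mu\in\{\tau,\rho\}$, $x\in[0,1]$, and let $D_0,D_1$ be exchangeable copulas with $\xi(D_0),\xi(D_1)\le x$. For every $y\in[\mu(D_1),\mu(D_0)]$, there is an exchangeable copula with $\xi=x$ and $\mu=y$.*

Every copula is the law of $(U,V)$ with $V=Q(U,P)$, where $U,P$ are independent and uniform on $[0,1]$, and $Q$ is Borel and increasing in its second argument. One may take the conditional quantile function for $Q$. For an SI copula, $Q$ can be chosen increasing in both arguments. Primes denote an independent copy, and $R:=\{U<U',\,V>V'\}$.

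**Lemma 2 (Quantile representation).** *For any such representation of $C$:*

1. $1-\xi(C)=12\,\mathbb E[PV]-3$.
2. $1-\tau(C)=4\,\mathbb P(R)$ *and* $1-\xi(C)=12\,\mathbb E[(P-P')\mathbf 1_R]$.
3. *If $Q$ is increasing in both arguments, the copula $C^\dagger$ of $(P,V)$ is SI, and*
$$\rho(C^\dagger)=1-\xi(C),\qquad\xi(C^\dagger)=1-\rho(C),\qquad\tau(C^\dagger)=1-\tau(C).$$

Part 3 shows that the SI regions of $(\xi,\tau)$ and $(\rho,\tau)$ are mirror images of each other. For instance, it turns the inequality $\tau\le\rho$ of [3] into the inequality $\xi\le\tau$ of [15].

## 3 A convex optimisation problem

By (1) and (2), every copula satisfies
$$6J(C)=\alpha\big(\xi(C)+2\big)+\beta\big(\xi(C^\top)+2\big)+3\gamma\big(1-\tau(C)\big)-b\big(\rho(C)+3\big). \tag{6}$$
Thus the indefinite form $\tau$ becomes part of a strictly convex functional once $\xi$ enters in both directions with enough weight. The set $\mathcal K$ is closed and convex, so (5) has a unique minimiser, and
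$$J(f)\ge J(C_{A,b})+\int\nabla(f-C_{A,b})\cdot A\nabla(f-C_{A,b}),\qquad f\in\mathcal K. \tag{7}$$

In the degenerate case $A=\operatorname{diag}(1,0)$, the problem splits along horizontal lines, and its solutions are the diagonal band copulas of [2]. In general, the difficulty is to show that the minimiser is 2-increasing. We approximate it by alternating two operations, in the manner of the splitting methods of [9].

**Lemma 3 (Two operations preserving copulas).** *Let $C$ be a copula and $\varepsilon>0$.*

1. *The function $\mathsf P_\varepsilon C:=\max\{W,\min\{C+\varepsilon b,M\}\}$ is a copula.*
2. *The weak solution $w=\mathsf R_\varepsilon C\in\Pi+H_0^1$ of $w-\varepsilon\operatorname{div}(A\nabla w)=C$ is a copula.*

## 4 Properties of the conformal copula family

Fix $r\in(-1,1)$ and use the notation of (3). Let $\Diamond_\theta:=\{u+e^{i\theta}v:u,v\in[0,1]\}$ be the unit rhombus with angle $\theta$ at the origin. On the closed unit disc, define
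$$z_\theta(\zeta):=\frac{1+e^{i\theta}}2+\frac{4e^{i\theta/2}}{B(a,a')}\int_0^\zeta(1-t^2)^{2a-1}(1+t^2)^{2a'-1}\,\mathrm dt, \tag{8}$$
where $B$ is the beta function. Replacing $\theta$ by $\pi-\theta$ interchanges $a$ and $a'$. We check below that $z_\theta$ maps the disc conformally onto $\Diamond_\theta$. Hence $\Phi:=z_{\pi-\theta}\circ z_\theta^{-1}$ maps $\Diamond_\theta$ conformally onto $\Diamond_{\pi-\theta}$. Put
$$C_r(u,v):=\frac1{\sin\theta}\operatorname{Im}\int_0^{u+e^{i\theta}v}\Phi(z)\,\mathrm dz. \tag{9}$$

**Proposition 1 (Density and dependence properties).** *$C_r$ is a copula of class $C^1$ on the closed square. In the open square it solves $\partial_1^2C_r+2r\,\partial_1\partial_2C_r+\partial_2^2C_r=0$ and has the positive density*
$$c_r(u,v)=\frac1{\sin\theta}\operatorname{Re}\left(\frac{1+\zeta^2}{1-\zeta^2}\right)^{2\theta/\pi-1},\qquad\zeta=z_\theta^{-1}(u+e^{i\theta}v). \tag{10}$$
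*For $r>0$, the copula $C_r$ is SI.*

Write $E_r(f):=\int\big((\partial_1f)^2+2r\,\partial_1f\,\partial_2f+(\partial_2f)^2\big)$.

**Proposition 2 (Optimality and rank correlations).** *Every copula $C$ satisfies*
$$\bar\xi(C)-\tfrac{3r}2\,\tau(C)=1+\tfrac{3r}2-3\Lambda(r)+3E_r(C-C_r). \tag{11}$$
*Moreover, $C_r$ is exchangeable, $C_{-r}=C_r^-$, and $C_0=\Pi$. The function $\Lambda$ is continuously differentiable, with $\xi(C_r)=x_r$ and $\tau(C_r)=y_r$. Both are continuous and strictly increasing on $[0,1)$, and both tend to $1$ as $r\uparrow1$.*

**Remark 2.** By the differential equation, $C_r(u,v)$ is the probability that two Brownian motions with correlation $r$, started at $u$ and $v$, both leave $(0,1)$ through $1$. This exit problem appears in the analysis of sticky Brownian rounding [1], where it is also treated with the Schwarz–Christoffel map of a rhombus. What we need here is the description of the gradient as a second conformal map, and the extremal property (11).

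## 5 Proof of Theorem 1

### 5.1 Proofs of Lemma 1 and Propositions 1 and 2

*Proof of Lemma 1.* For $t\in[0,1]$, let $N_t$ be the copula of $(U,f_t(U))$, where $f_t(u)=1-u$ if $|u-\frac12|\le t/2$ and $f_t(u)=u$ otherwise. Since $f_t$ is an involution, $N_t$ is exchangeable. Moreover, $\xi(N_t)=1$, $N_0=M$, $N_1=W$, and $t\mapsto\partial_1N_t$ is continuous in $L^2$. This settles the case $x=1$.

For $x<1$, put $D_t:=(1-t)D_0+tD_1$, so that $\xi(D_t)\le x$. The map $\lambda\mapsto\xi((1-\lambda)D_t+\lambda N_t)$ is a quadratic polynomial whose coefficients are continuous in $t$. Its leading coefficient is positive because $D_t\ne N_t$. It is at most $x$ at $\lambda=0$ and exceeds $x$ at $\lambda=1$. Therefore the largest $\lambda(t)$ at which it equals $x$ lies in $[0,1)$ and is continuous in $t$.

The exchangeable copulas $G_t:=(1-\lambda(t))D_t+\lambda(t)N_t$ have $\xi(G_t)=x$, and they satisfy $G_0\ge D_0$ and $G_1\le D_1$. The intermediate value theorem for $t\mapsto\mu(G_t)$ gives the claim. ∎

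*Proof of Proposition 1.* By the Schwarz–Christoffel theorem [12, Chapter V], the integral in (8) maps the closed disc homeomorphically onto a quadrilateral, and conformally in the interior. The angles are $\theta$ at the images of $\pm1$ and $\pi-\theta$ at the images of $\pm i$. The integral is odd, real on the real axis and imaginary on the imaginary axis, so the quadrilateral is a rhombus.

On the arc $\zeta=e^{-i\varphi}$, $0\le\varphi\le\pi/2$, the substitution $t=\cos^2\varphi$ gives
$$|\mathrm dz_\theta|=\frac{t^{a'-1}(1-t)^{a-1}}{B(a,a')}\,\mathrm dt. \tag{12}$$
Hence the sides have length one. It follows that $z_\theta$ maps the disc onto $\Diamond_\theta$ and sends $-1,-i,1,i$ to $0,\ 1,\ 1+e^{i\theta},\ e^{i\theta}$. In particular, $\Phi$ maps each side of $\Diamond_\theta$ onto the corresponding side of $\Diamond_{\pi-\theta}$.

Differentiating (9) gives
$$h:=\partial_1C_r=\frac{\operatorname{Im}\Phi}{\sin\theta},\qquad g:=\partial_2C_r=\frac{\operatorname{Im}(e^{i\theta}\Phi)}{\sin\theta},$$
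or equivalently
$$\Phi(u+e^{i\theta}v)=g(u,v)+e^{i(\pi-\theta)}h(u,v).$$
Thus $h$ and $g$ are continuous on the closed square. The correspondence of the sides gives
$$h(u,0)=0,\qquad h(u,1)=1,\qquad g(0,v)=0,\qquad g(1,v)=1.$$
Together with $C_r(0,0)=0$, these are the boundary conditions of a copula. The differential equation follows from $1+2re^{i\theta}+e^{2i\theta}=0$.

The function $\Psi:=(1+\zeta^2)/(1-\zeta^2)$ has positive real part in the disc, and (8) yields
$$\Phi'=e^{i(\pi/2-\theta)}\,\Psi^{2\theta/\pi-1}.$$
Therefore $\partial_2h=\operatorname{Im}(e^{i\theta}\Phi')/\sin\theta$ equals (10). It is positive because $|2\theta/\pi-1|<1$, so $C_r$ is a copula. If $r>0$, then $\theta>\pi/2$ and $\arg\Phi'\in(\pi-2\theta,0)\subset(-\pi,0)$. Hence $\partial_1h=\operatorname{Im}\Phi'/\sin\theta<0$, and $C_r$ is SI. ∎

*Proof of Proposition 2.* For every copula $C$, (1) and (2) give
$$E_r(C)=\tfrac13\big(\bar\xi(C)+2\big)+\tfrac r2\big(1-\tau(C)\big). \tag{13}$$
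Since $C-C_r\in H_0^1$ and $C_r$ solves the Euler–Lagrange equation of $E_r$, we have
$$E_r(C)=E_r(C_r)+E_r(C-C_r).$$
Thus $C_r$ is the unique copula minimising $\bar\xi-\frac{3r}2\tau$. Uniqueness gives $C_r^\top=C_r$, $C_{-r}=C_r^-$ and $C_0=\Pi$.

We next compute $E_r(C_r)$. Apply the divergence theorem on smaller squares and pass to the limit, which is allowed because $C_r$ is $C^1$ up to the boundary. Only the sides $u=1$ and $v=1$ contribute, and their contributions are equal. Hence
$$E_r(C_r)=2\int_0^1v\big(h(1,v)+r\big)\,\mathrm dv=1+r-\int_0^1v^2\,\mathrm dh(1,v).$$
By (12) for $\theta$ and for $\pi-\theta$, the side $u=1$ is parametrised by $v=I_t(a',a)$ and $h(1,v)=I_t(a,a')$. Therefore $E_r(C_r)=1+r-\Lambda(r)$, and (11) follows from (13).

Let $r<r'$. Use (11) with parameter $r$ and $C=C_{r'}$, and with parameter $r'$ and $C=C_r$. Adding the results gives
$$E_r(C_{r'}-C_r)+E_{r'}(C_{r'}-C_r)=\tfrac12(r'-r)\big(\tau(C_{r'})-\tau(C_r)\big).$$
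So $r\mapsto C_r$ is continuous in $H^1$. Since $c_r(\frac12,\frac12)=(1-r^2)^{-1/2}$, the copulas $C_r$ with $r\ge0$ are distinct. Hence $\tau(C_r)$ is strictly increasing on $[0,1)$. So is $\xi(C_r)$, because (11) gives
$$\xi(C_{r'})-\xi(C_r)>\tfrac{3r}2\big(\tau(C_{r'})-\tau(C_r)\big).$$

By (13) and minimality, the difference quotient of $r\mapsto E_r(C_r)$ over $[r,r']$ lies between $\frac12(1-\tau(C_{r'}))$ and $\frac12(1-\tau(C_r))$. Hence $1-\Lambda'(r)=\frac12(1-\tau(C_r))$, that is, $\tau(C_r)=y_r$. Then (11) gives $\xi(C_r)=x_r$.

Finally, $\int h=\int g=\frac12$ and $\int hg\le\frac12$ imply
$$\int(h+g-1)^2=E_1(C_r)-1\le E_r(C_r)-r\le E_r(M)-r=1-r.$$
The function $M-C_r$ vanishes on the boundary, and its derivative in the direction $(1,1)$ is $1-h-g$. So $C_r\to M$ as $r\uparrow1$. This gives $y_r\to1$ and, by lower semicontinuity, $x_r\to1$. ∎

### 5.2 Final proof of Theorem 1 and its corollaries

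*Proof of Theorem 1.* By Proposition 2, the relations $T(x_r)=y_r$ and $T(1)=1$ define an increasing homeomorphism of $[0,1]$. By (11), its graph lies below the line of slope $2/(3r)$ through $(x_r,y_r)$ for each $r\in(0,1)$. Hence $T$ is concave.

Let $0<r<1$ and $\bar\xi(C)\le x_r$. Then (11) for $\pm r$ gives $|\tau(C)|\le y_r$, with equality only for $C=C_{\pm r}$. Since $\bar\xi\le\xi^s$, this proves the upper bound and the uniqueness statement in all three settings.

Conversely, Lemma 1 with $D_0=C_r$ and $D_1=C_{-r}$ shows that every point $(x_r,y)$ with $|y|\le y_r$ is attained by an exchangeable copula. The value $x=0$ forces $C=\Pi$. For $x=1$, apply Lemma 1 to $M$ and $W$. ∎

*Proof of Corollary 1.* The bound on $\tau-\xi^s$ and its equality case are (11) with $r=2/3$.

For the first bound, put $f:=C-\Pi$ and let $|r|\le1$. Integration by parts and (13) give
$$\tfrac13\bar\xi(C)-\tfrac r2\tau(C)=E_r(C)-E_r(\Pi)=E_r(f)-4r\int f,$$
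$$2\int f=-\int(u+v-1)(\partial_1f+\partial_2f)=-\int(u-v)(\partial_1f-\partial_2f).$$
Since $\int(u+v-1)^2=\int(u-v)^2=\frac16$, completing the square yields $E_{\pm1}(f)-4r\int f\ge-r^2/6$. As $E_r$ is a convex combination of $E_1$ and $E_{-1}$, we obtain
$$\bar\xi\ge\tfrac{3r}2\,\tau-\tfrac{r^2}2,\qquad|r|\le1. \tag{14}$$
If $|\tau|\le\frac23$, the choice $r=\frac32\tau$ gives $\bar\xi\ge\frac98\tau^2$. Otherwise, $r=\pm1$ gives $\bar\xi\ge\frac12(3|\tau|-1)\ge\tau^2$. ∎

*Proof of Corollary 2.* By [15, Theorem 1.1], every SI copula satisfies $\xi\le\tau$. Applied to $C$ and $C^\top$, this gives $\xi^s\le\tau$. The upper bound is Theorem 1. The points with $x=0$ and $x=1$ are attained by $\Pi$ and $M$.

For $x=x_r\in(0,1)$, repeat the proof of Lemma 1 with $D_0=C_r$, $D_1=O_x$ and $N_t\equiv M$. All $G_t$ are exchangeable and SI, and $G_0\ge C_r$. A direct calculation gives $\int\partial_1O_x\,\partial_1M=\int(\partial_1O_x)^2$, and hence
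$$\xi((1-\lambda)O_x+\lambda M)=x+\lambda^2(1-x).$$
So $G_1=O_x$, and $\tau(G_t)$ takes every value in $[x,T(x)]$. ∎

## 6 Proof of Theorem 2

*Proof of Lemma 3.* (1) By reflection, we may assume $b\ge0$. Then
$$G(u,v):=\mathsf P_\varepsilon C(u,v)=\min\{C(u,v)+\varepsilon b,\,u,\,v\}$$
is increasing in each argument and has the boundary values of a copula. For $u\le u'$ and $v\le v'$, we must show
$$G(u,v')+G(u',v)\le G(u,v)+G(u',v').$$

- If $G(u,v)=u$, this follows from $G(u,v')\le u$ and $G(u',v)\le G(u',v')$. The case $G(u,v)=v$ is symmetric.
- If $G=C+\varepsilon b$ at both $(u,v)$ and $(u',v')$, it follows from $G\le C+\varepsilon b$ and the 2-increasing property of $C$.
- If $G(u,v)=C(u,v)+\varepsilon b$ and $G(u',v')=u'$, add the inequalities $G(u,v')\le u$ and $G(u',v)\le C(u,v)+\varepsilon b+u'-u$. The case $G(u',v')=v'$ is symmetric.

(2) Let $(B^1,B^2)$ be a Brownian motion with covariance matrix $2A$. Let $X^u$ and $Y^v$ be $u+B^1$ and $v+B^2$, each stopped when it hits $\{0,1\}$. For an independent exponential time $\sigma$ with mean $\varepsilon$, put
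$$w(u,v):=\mathbb E\,C(X^u_\sigma,Y^v_\sigma).$$
On every path, $u\mapsto X^u_\sigma$ and $v\mapsto Y^v_\sigma$ are increasing and fix $0$ and $1$. Also $\mathbb EX^u_\sigma=u$ and $\mathbb EY^v_\sigma=v$. Hence $w$ is a copula.

Let $S$ be the exit time of $Z:=(u,v)+B$ from the open square. After time $S$, one coordinate is frozen at $0$ or $1$, and $C$ is a linear function of the other, which is a bounded martingale. Thus $w(u,v)=\mathbb E\,C(Z_{\sigma\wedge S})$. This is the Feynman–Kac representation of the classical solution of $w-\varepsilon\operatorname{div}(A\nabla w)=C$ with the boundary values of $C$. Being a copula, $w$ lies in $\Pi+H_0^1$, so it is the weak solution. ∎

*Proof of Theorem 2.* (1) The map $\mathsf P_\varepsilon$ is non-expansive in $L^2$. By Poincaré's inequality, $\mathsf R_\varepsilon$ is a strict contraction in $L^2$. Lemma 3 and Banach's fixed point theorem therefore give a copula $f_\varepsilon$ with $f_\varepsilon=\mathsf R_\varepsilon\mathsf P_\varepsilon f_\varepsilon$.

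Put $p_\varepsilon:=\mathsf P_\varepsilon f_\varepsilon$, so that $|p_\varepsilon-f_\varepsilon|\le\varepsilon|b|$. Pointwise, $p_\varepsilon$ is the projection of $f_\varepsilon+\varepsilon b$ onto $[W,M]$. Hence every $f\in\mathcal K$ satisfies
$$(f_\varepsilon+\varepsilon b-p_\varepsilon)(f-p_\varepsilon)\le0.$$
Testing the equation for $f_\varepsilon$ with $f-f_\varepsilon$ now yields
$$\begin{aligned}\int A\nabla f_\varepsilon\cdot\nabla(f-f_\varepsilon)&=\frac1\varepsilon\int(p_\varepsilon-f_\varepsilon)(f-f_\varepsilon)\ \ge\ \frac1\varepsilon\int(p_\varepsilon-f_\varepsilon)(f-p_\varepsilon)\\&\ge b\int(f-p_\varepsilon)\ \ge\ b\int(f-f_\varepsilon)-\varepsilon b^2.\end{aligned}$$
By convexity, $J(f)\ge J(f_\varepsilon)-2\varepsilon b^2$. Taking $f=C_{A,b}$ and using (7), we get $f_\varepsilon\to C_{A,b}$ in $H^1$ as $\varepsilon\downarrow0$. So $C_{A,b}$ is a copula, and (6) gives its extremal property.

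(2) Let $K$ be the closure in question. We first show that $K$ is stable under increasing $x_1$ or $x_2$ up to $1$.

Let $(U,V)\sim C$ and $n\in\mathbb N$. Let $F_k$ be the continuous conditional distribution function of $V$ given $\lfloor nU\rfloor=k$, and put
$$U_n:=\big(\lfloor nU\rfloor+F_{\lfloor nU\rfloor}(V)\big)/n.$$
Then $U_n$ is uniform, and $V$ is almost surely a function of $U_n$. So the copula $C^{(n)}$ of $(U_n,V)$ has $\xi=1$. Since $|U_n-U|\le1/n$, we have $\int|\partial_2C^{(n)}-\partial_2C|\le2/n$. Along the segment from $C$ to $C^{(n)}$, the coefficient $\xi$ thus takes every value in $[\xi(C),1]$, while the other two coordinates change by $O(1/n)$. This proves the claim for $x_1$, and transposition proves it for $x_2$.

Since $\xi$ is convex and $\rho$ is affine, it follows that $K$ is convex. By reflection, it is symmetric in $z$. The closed convex set $K+[0,\infty)^2\times\{0\}$ meets the box $[0,1]^2\times[-1,1]$ exactly in $K$. Hence each point of the box outside $K$ is strictly separated from $K$ by a functional $\alpha x_1+\beta x_2-bz$ with $\alpha,\beta\ge0$. As $K$ is compact, we may perturb and rescale so that $\alpha,\beta>0$ and $|b|=1$. The minimum of this functional over $K$ is $m(\alpha,\beta)$, which proves the formula.

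(3) Write $C^b:=C_{\mathrm{Id},b}$ for the unique minimiser of $2\bar\xi-b\rho$. By uniqueness, $C^b$ is exchangeable, $C^{-b}=(C^b)^-$ and $C^0=\Pi$. Adding (7) for two parameters gives
$$\int|\nabla(C^b-C^{b'})|^2\le|b-b'|,$$
so $\xi(C^b)$ is continuous in $b$. Comparison with $M$ gives $\rho(C^b)\ge1-2/b$ for $b>0$. Thus $C^b\to M$ and $\xi(C^b)\to1$ as $b\to\infty$.

Every $x\in(0,1)$ therefore equals $\xi(C^b)$ for some $b>0$. By minimality, $\xi^s(C)=x$ implies $|\rho(C)|\le\rho(C^b)$. Lemma 1 with $D_0=C^b$ and $D_1=C^{-b}$ gives all these values. ∎

## 7 Proof of Theorem 3

*Proof of Lemma 2.* (1) Put $h:=\partial_1C$. Given $U=u$, the events $\{V>v\}$ and $\{P>h(u,v)\}$ agree almost surely. Hence
$$\mathbb E[(2P-1)\mathbf 1_{\{V>v\}}\mid U=u]=h(u,v)\big(1-h(u,v)\big).$$
Integrating gives $6\,\mathbb E[(2P-1)V]=6\int h(1-h)=1-\xi(C)$.

(2) The formula for $\tau$ is its definition through discordant pairs. By part 1 and independence,
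$$\mathbb E[(P'-P)\operatorname{sgn}(V'-V)]=4\,\mathbb E[PV]-1=\tfrac13(1-\xi(C)),\qquad\mathbb E[(P'-P)\operatorname{sgn}(U'-U)]=0.$$
The difference of the two signs is $-2$ on $R$, it is $2$ on the event with the two copies interchanged, and it vanishes almost surely elsewhere. Subtracting gives the claim.

(3) The function $(p,u)\mapsto Q(u,p)$ represents $C^\dagger$ and is increasing in both arguments. So $C^\dagger$ is SI, and part 1 gives the first two identities. The sum $\tau(C)+\tau(C^\dagger)$ is the expectation of
$$\operatorname{sgn}(V'-V)\big(\operatorname{sgn}(U'-U)+\operatorname{sgn}(P'-P)\big).$$
Almost surely, this equals $2$ if $U'-U$ and $P'-P$ have the same sign, and $0$ otherwise. Its expectation is $1$. ∎

Put $s:=1/\omega$, so that $s\operatorname{artanh}s=1$, and $d:=(1+s^2)/(2s)=2s\kappa/3$. On $[-s,s]$, define
$$\eta(y):=\int_0^y\frac{\mathrm dt}{(1-t^2)^2}=\frac12\Big(\frac y{1-y^2}+\operatorname{artanh}y\Big),\qquad w(y,y'):=\big(\eta(y')-\eta(y)\big)\big(d-|y'-y|\big).$$
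We will slice the square along all affine copies of the curve $u=\eta(y)$. The next lemma is the inequality needed on one such curve. Its proof pairs two cyclic sums over triples, as in the Hodge theory of rankings [8].

**Lemma 4.** *We have $\int_{-s}^sw(y,y')\,\mathrm dy'=0$ for all $y$. Moreover, every Borel function $q:[-s,s]\to\mathbb R$ satisfies*
$$\iint_{y<y'}w(y,y')\,\mathbf 1_{\{q(y)>q(y')\}}\,\mathrm dy\,\mathrm dy'\ge0.$$

*Proof.* Let $H(y):=\int_{-s}^sw(y,y')\,\mathrm dy'$. Since $\int_{-s}^s(d-|y'-y|)\,\mathrm dy'=1-y^2$, we obtain
$$H'(y)=\int_{-s}^s|\eta(y')-\eta(y)|\,\mathrm dy'-\frac1{1-y^2},\qquad H''(y)=2y\eta'(y)-\frac{2y}{(1-y^2)^2}=0.$$
Furthermore,
$$H'(s)=2s\eta(s)-\frac1{1-s^2}=s\operatorname{artanh}s-1=0.$$
As $H$ is odd, it vanishes identically.

Put $e(y,y'):=\mathbf 1_{\{q(y)>q(y')\}}$ for $y<y'$, and extend $e$ antisymmetrically. For an antisymmetric kernel $k$, write
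$$\Delta k:=k(y_1,y_2)+k(y_2,y_3)+k(y_3,y_1).$$
Let $y_1<y_2<y_3$. Then $\Delta e\ge0$, because $q(y_1)>q(y_3)$ implies $q(y_1)>q(y_2)$ or $q(y_2)>q(y_3)$. Also,
$$\Delta w=\big(\eta(y_2)-\eta(y_1)\big)(y_3-y_2)+\big(\eta(y_3)-\eta(y_2)\big)(y_2-y_1)\ge0.$$
The product $\Delta w\,\Delta e$ is symmetric in its three arguments, so it is non-negative almost everywhere. By cyclic symmetry and $H=0$,
$$0\le\iiint\Delta w\,\Delta e=3\iiint e(y_1,y_2)\,\Delta w=6s\iint w\,e=12s\iint_{y<y'}w\,e.\qquad∎$$

*Proof of Theorem 3.* **The inequalities.** Put $L:=s(1-2P)$, which is uniform on $[-s,s]$. By Lemma 2,
$$\kappa(1-\tau(C))-(1-\xi(C))=\frac6s\,\mathbb E\big[(d-(L'-L))\mathbf 1_R\big]. \tag{15}$$
The event $\{L'\le L\}$ contributes a non-negative amount.

Write $V=\tilde Q(U,L)$, and extend $\tilde Q$ by $\tilde Q(u,y):=u$ for $u\notin[0,1]$. Then $u<u'$ and $\tilde Q(u,y)>\tilde Q(u',y')$ can hold together only if $u,u'\in[0,1]$. The contribution of $\{L<L'\}$ to the expectation in (15) is therefore $1/(4s^2)$ times
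$$\iint_{y<y'}\big(d-(y'-y)\big)\iint_{-\infty<u<u'<\infty}\mathbf 1_{\{\tilde Q(u,y)>\tilde Q(u',y')\}}\,\mathrm du\,\mathrm du'\,\mathrm dy\,\mathrm dy'.$$
This integral converges absolutely. For fixed $y<y'$, substitute
$$u=t+\lambda\eta(y),\qquad u'=t+\lambda\eta(y'),\qquad t\in\mathbb R,\ \lambda>0.$$
The Jacobian is $\eta(y')-\eta(y)$. With $q_{t,\lambda}(y):=\tilde Q(t+\lambda\eta(y),y)$, Fubini's theorem turns the integral into
$$\int_0^\infty\!\!\int_{\mathbb R}\ \iint_{y<y'}w(y,y')\,\mathbf 1_{\{q_{t,\lambda}(y)>q_{t,\lambda}(y')\}}\,\mathrm dy\,\mathrm dy'\,\mathrm dt\,\mathrm d\lambda.$$
This is non-negative by Lemma 4. Hence $1-\xi\le\kappa(1-\tau)$, and reflection allows us to replace $\tau$ by $|\tau|$. If $C$ is SI, applying the inequality to $C^\dagger$ gives $\rho(C)\le\kappa\tau(C)$ by Lemma 2.

**An extremal copula.** Let $\Gamma(y):=\frac12+\eta(y)/(2\eta(s))$, which increases from $0$ to $1$. Put
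$$Z:=U+\mathbf 1_{\{U>\Gamma(L)\}},\qquad V:=F_Z(Z),$$
where $F_Z$ is the continuous distribution function of $Z$. Then $V$ is uniform and increasing in both $U$ and $P$. So the copula $C^*$ of $(U,V)$ is SI, and Lemma 2 applies to this representation. Up to a null set,
$$R=\{\Gamma(L)<U<U'<\Gamma(L')\}.$$
Given $(L,L')$, this event has probability $\frac12(\Gamma(L')-\Gamma(L))_+^2$. The right-hand side of (15) is thus a multiple of
$$\iint w(y,y')\big(\eta(y')-\eta(y)\big)\,\mathrm dy\,\mathrm dy'=-2\int_{-s}^s\eta(y)H(y)\,\mathrm dy=0.$$
So $C^*$ attains equality.

Moreover, $1-\tau(C^*)=4\,\mathbb P(R)=2\operatorname{Var}\Gamma(L)$. The substitution $y=\tanh t$ gives
$$\int_0^s\eta(y)^2\,\mathrm dy=\frac14\Big[\frac{\sinh t\cosh t-t}2+t^2\tanh t\Big]_0^\omega=\frac{\eta(s)}4.$$
Since $\eta(s)=1/(2s(1-s^2))$, we obtain $1-\tau(C^*)=(1-s^2)/4$, and hence $1-\xi(C^*)=\delta$.

**The exact sections.** For $x\in[1-\delta,1]$, take the ordinal sum of $C^*$ and $M$ with $c^2=(1-x)/\delta$. It is an SI copula $C^*_x$ with $\xi=x$ and $\tau=1-(1-x)/\kappa$.

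As in the shuffling lemma of [2], reflect the first coordinate on the interval $[1-t,1]$ and let $t$ run from $0$ to $1$. This gives a continuous path of copulas from $C^*_x$ to its reflection, along which $\xi=x$. All intermediate values of $\tau$ occur on it, which proves part 1.

For $z\in[0,\delta]$, the SI copulas $(C^*_{1-z})^\dagger$ and $(O_{1-z})^\dagger$ both have $\rho=z$, and their values of $\tau$ are $z/\kappa$ and $z$. Their convex combinations are SI, have $\rho=z$, and attain every $\tau\in[z/\kappa,z]$. Larger values are excluded because SI copulas satisfy $\tau\le\rho$ [3]. This proves part 2. ∎
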